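\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[text={16.5cm, 22cm}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Diff}{\mathsf{Diff}(\C,0)}
\newcommand{\Zen}{\mathcal Z}
\newcommand{\Step}[2]{\medskip\noindent\textsc{Step #1: #2.}}
\newenvironment{statlist}{\begin{enumerate}[label={\bf (\Alph*)}, ref={\rm (\Alph*)}, left=0em]}{\end{enumerate}}
\newenvironment{romlist}{\begin{enumerate}[label={\rm (\roman*)}, ref={\rm (\roman*)}, left=.7em]}{\end{enumerate}}

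\begin{document}

\title[Centralizers of germs of entire functions]{Centralizers of non-linearizable germs of transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire function with a non-linearizable indifferent fixed point. We prove that only countably many germs commute with~$f$ at this point. In particular, P\'erez-Marco's non-linearizable germs with uncountably many symmetries are not analytically conjugate to entire functions. If $f$ has finitely many singular values, then the iterates of~$f$ have finite index in the local centralizer. The index is at most the number of singular values, and this bound is sharp. For example, a non-linearizable germ $e^{2\pi i\alpha}(e^z-1)$ or $e^{2\pi i\alpha}ze^z$ commutes only with its own iterates, whatever the real number~$\alpha$ is.
\end{abstract}

\maketitle

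\tableofcontents

\section{Introduction and main results}

How many symmetries can a holomorphic map have near an indifferent fixed point? Let $\Diff$ be the group of germs of biholomorphisms fixing the origin. The \textsl{centralizer} of $f\in\Diff$ is the group
$$
 \Zen(f):=\{g\in\Diff:\ g\circ f=f\circ g\}.
$$
It always contains the group of iterates $\langle f\rangle:=\{f^{\circ n}:n\in\Z\}$. Suppose that the multiplier $\lambda:=f'(0)$ has modulus one. If $f$ is linearizable, then $\Zen(f)$ contains a copy of $\C\setminus\{0\}$. If it is not, the origin is called a \textsl{parabolic point} when $\lambda$ is a root of unity, and a \textsl{Cremer point} otherwise.

The parabolic case is classical. Baker~\cite{Baker58} showed that $e^z-1$ has no convergent fractional iterates of non-integer order. By the work of Szekeres~\cite{Szekeres}, Baker~\cite{Baker64}, \'Ecalle~\cite{Ecalle} and Liverpool~\cite{Liverpool}, the group $\langle f\rangle$ has finite index in $\Zen(f)$ at every parabolic point of an entire function.

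Much less is known at Cremer points. P\'erez-Marco~\cite{PM} constructed Cremer germs with uncountable centralizer. The first Cremer germs with $\Zen(f)=\langle f\rangle$ are due to Avila, Cheraghi and Eliad~\cite{ACE}: they are the quadratic polynomials $e^{2\pi i\alpha}z+z^2$, with $\alpha$ in a certain dense set. These results leave open which behaviour occurs for transcendental entire functions. This class is flexible enough to approximate every germ uniformly near the origin, and no algebraic structure is available in it.

\begin{problem}\label{theproblem}
Let $f$ be a transcendental entire function with a Cremer point at the origin. Can $\Zen(f)$ be uncountable? Do the iterates of~$f$ have finite index in $\Zen(f)$?
\end{problem}

We are not aware of an earlier answer to either question, even for the exponential family. Our first theorem settles the first question, with no assumption on the rotation number, the growth or the singular values of~$f$.

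\begin{theorem}\label{TH_countable}
Let $f$ be a transcendental entire function with a non-linearizable indifferent fixed point at the origin. Then $\Zen(f)$ is countable.
\end{theorem}

Thus an indifferent fixed point of a transcendental entire function is linearizable if and only if its centralizer is uncountable. In particular, P\'erez-Marco's germs are not analytically conjugate to such functions.

Our main result settles the second question for functions \textsl{of finite type}, that is, with finitely many critical and asymptotic values. Consider the singular values of~$f$ whose forward orbit, regarded as a set, has an accumulation point at the origin. Call two of them equivalent if their forward orbits intersect, and let $s(f)$ be the number of equivalence classes.

\begin{theorem}\label{TH_index}
Let $f$ be a transcendental entire function of finite type with a non-linearizable indifferent fixed point at the origin. Then
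$$
  \big[\Zen(f):\langle f\rangle\big]\ \le\ s(f).
$$
In particular, the index does not exceed the number of singular values of~$f$.
\end{theorem}

In the standard families this determines the centralizer completely. Item~\ref{IT_sharp} below shows that the bound is attained for every number of singular values.

\begin{corollary}\label{CR_families}
Let $|\lambda|=1$, and suppose in each case that $f$ is not linearizable at the origin.
\begin{romlist}
\item\label{IT_exp} If $f(z)=\lambda(e^z-1)$ or $f(z)=\lambda ze^z$, then $\Zen(f)=\langle f\rangle$.
\item\label{IT_sin} If $f(z)=\lambda\sin z$, then $\Zen(f)=\{\pm f^{\circ n}:n\in\Z\}$.
\item\label{IT_sharp} If $f(z)=\lambda\int_0^z e^{t^d}\,dt$ with $d\in\N$, then $\Zen(f)=\{\omega f^{\circ n}:\ \omega^d=1,\ n\in\Z\}$.
\end{romlist}
\end{corollary}

\begin{remark}
By a theorem of Geyer~\cite{Geyer}, the germ $e^{2\pi i\alpha}ze^z$ is linearizable if and only if $\alpha$ is a Brjuno number. Hence it commutes only with its iterates if and only if $\alpha$ is not a Brjuno number. The optimality of the Brjuno condition for general functions of finite type is the subject of the recent preprint~\cite{Brjuno26}, which we do not use.
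\end{remark}

\begin{remark}
We do not know whether $\langle f\rangle$ has finite index in $\Zen(f)$ when $f$ has a Cremer point and infinitely many singular values. For such functions, Theorem~\ref{TH_countable} is all that we prove.
\end{remark}

Both theorems rest on the following statement. It shows that any finite collection of local conjugacies between non-linearizable germs of entire functions comes from one global model.

\begin{theorem}\label{TH_model}
Let $f_0,\dots,f_m$ be entire functions fixing the origin, and suppose that the origin is a non-linearizable indifferent fixed point of~$f_0$. Let $g_0=\id$, and let $g_1,\dots,g_m\in\Diff$ satisfy $g_i\circ f_0=f_i\circ g_i$. Then there exist entire functions $F,\pi_0,\dots,\pi_m$, all vanishing at the origin, with the following properties.
\begin{statlist}
\item\label{IT_semi} $\pi_i\circ F=f_i\circ\pi_i$ in $\C$ for all $i$.
\item\label{IT_local} $\pi_0'(0)\neq0$, and $\pi_i=g_i\circ\pi_0$ near the origin for all $i$.
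\item\label{IT_cover} Let $S_i\subset\C$ be a closed set containing the singular values of~$f_i$. If $B\subset\C$ is a simply connected domain such that $\pi_i(B)\cap S_i=\varnothing$ for all~$i$, then $F$ maps each component of $F^{-1}(B)$ conformally onto~$B$.
\end{statlist}
\end{theorem}

Local conjugacies have been extended to global objects before, in settings with expansion: see Buff and Epstein~\cite{BE}, Inou~\cite{Inou}, and Dujardin, Favre and Gauthier~\cite{DFG}. As in the last of these papers, we study the invariant curve generated by the graph of the conjugacy. In our setting the Schwarz Lemma takes the place of expansion: if this curve were hyperbolic, the germ would be linearizable.

Theorem~\ref{TH_countable} is a local counterpart of a result of Bergweiler and Hinkkanen~\cite{BH}, who showed that there are only countably many entire semiconjugacies between two given transcendental entire functions.

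Theorem~\ref{TH_index} needs more. The intertwining maps $\pi_i$ may be transcendental, and a priori $F$ may have infinitely many singular values. The main step is to show that every $\pi_i$ sends all of them into one finite part of the postsingular set of~$f$. For this we adapt the counting of univalent inverse branches introduced by Lyubich~\cite{Lyubich} and by Freire, Lopes and Ma\~n\'e~\cite{FLM}. The idea that singular orbits limit the symmetries of a germ is also present in~\cite{ACE}.

The paper is organized as follows. Section~\ref{S_prelim} collects the preliminaries. Theorems~\ref{TH_model} and~\ref{TH_countable} are proved in Sections~\ref{S_model} and~\ref{S_countable}, respectively. Section~\ref{S_aux} contains the counting argument. In Section~\ref{S_index} we deduce Theorem~\ref{TH_index} from it, and in Section~\ref{S_examples} we prove Corollary~\ref{CR_families}.

\section{Notation and preliminaries}\label{S_prelim}

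We refer to \cite{Bergweiler93,Milnor} for the standard facts on iteration recalled in this section.

\subsection{Notation}
We write $\D_r:=\{z:|z|<r\}$ and $\D:=\D_1$. The $n$-th iterate of a map $F$ is denoted by $F^{\circ n}$, and the Julia set of a non-affine entire function~$F$ by $\mathcal J(F)$. An \textsl{inverse branch} of $F$ on a domain $B$ is a holomorphic map $\eta:B\to\C$ with $F\circ\eta=\id_B$. Such a map is univalent. Its image is a component of $F^{-1}(B)$, because it is open and equals the relatively closed set $\{u\in F^{-1}(B):\eta(F(u))=u\}$.

\subsection{Indifferent and repelling fixed points}\label{SS_fixed}
Let $F$ be entire, with $F(0)=0$ and $\lambda:=F'(0)$ of modulus one. If the iterates of $F$ are uniformly bounded near the origin, then $F$ is linearizable: any limit of the averages $\frac1n\sum_{j<n}\lambda^{-j}F^{\circ j}$ is a linearizing map. Hence a non-linearizable $F$ is not affine, and $0\in\mathcal J(F)$.

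If $q$ is a repelling fixed point of an entire function $G$, with multiplier~$\mu$, then there is a unique entire function $\Phi$, the \textsl{Poincar\'e function}, such that
$$
 \Phi(\mu\zeta)=G(\Phi(\zeta)),\qquad \Phi(0)=q,\qquad \Phi'(0)=1.
$$
Every holomorphic solution of the first two equations near $\zeta=0$ has the form $\zeta\mapsto\Phi(c\zeta)$.

We also need the Ahlfors Five Islands Theorem, see~\cite{Bergweiler00}. Given five discs with pairwise disjoint closures and a non-normal family of holomorphic functions in a domain~$D$, some member of the family maps a subdomain of $D$ conformally onto one of the discs. The following consequence is well known.

\begin{lemma}\label{LM_two-branches}
Let $F$ be a non-affine entire function and let $U$ be an open set meeting $\mathcal J(F)$. Then there exist $k\in\N$, a disc $V\subset U$ and two inverse branches $\eta_0,\eta_1$ of $F^{\circ k}$ on $V$ whose images are disjoint and relatively compact in~$V$.
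\end{lemma}

\begin{proof}
The set $\mathcal J(F)$ has no isolated points. So we can choose discs $V_1,\dots,V_5\subset U$ with pairwise disjoint closures and, in each $V_i$, two disjoint relatively compact discs meeting $\mathcal J(F)$. Each of the ten small discs contains a domain that is mapped conformally onto some $V_j$ by an iterate of~$F$. In this way we get a directed graph on five vertices, with two arrows leaving each vertex.

Choose a vertex $V$ that can be reached from every vertex reachable from it. Both arrows leaving $V$ can be completed to closed paths. This gives inverse branches $\xi_0,\xi_1$ of iterates $F^{\circ k_0},F^{\circ k_1}$ on~$V$, with images in the two small discs contained in~$V$. Take $k:=k_0k_1$, $\eta_0:=\xi_0^{\circ k_1}$ and $\eta_1:=\xi_1^{\circ k_0}$.
\end{proof}

\subsection{Singular values}\label{SS_singular}
The \textsl{singular values} of an entire function $f$ are its critical values and its finite asymptotic values. If a closed set $S$ contains all of them, then $f:\C\setminus f^{-1}(S)\to\C\setminus S$ is a covering map. Consequently:
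\begin{enumerate}[label={\rm (L)}, ref={\rm (L)}, left=.7em]
\item\label{IT_lifting} if $Y$ is a simply connected domain and $\varphi:Y\to\C\setminus S$ is holomorphic, then every germ $\psi$ with $f\circ\psi=\varphi$ extends holomorphically to~$Y$.
\end{enumerate}
When $S$ is finite, we put
$$
 P_n:=S\cup f(S)\cup\dots\cup f^{\circ(n-1)}(S),\qquad n\in\N.
$$
This finite set contains the singular values of $f^{\circ n}$, and $f(P_n)\subset P_{n+1}$.

\subsection{The Riemann surface of germs of curves}\label{SS_curves}
Let $\mathcal C$ be the set of all irreducible germs of one-dimensional analytic sets in $\C^N$. Let $\iota:\mathcal C\to\C^N$ send a germ to the point at which it is taken.

Each element of $\mathcal C$ has an injective holomorphic parametrization $\gamma:\D\to\C^N$, unique up to a change of parameter near the origin, see e.g.~\cite[\S6]{Chirka}. Sending $t$ to the germ parametrized by $\gamma$ near~$t$, we obtain a chart on~$\mathcal C$. Two distinct irreducible germs at the same point have representatives that meet only at that point, so the resulting topology is Hausdorff. Hence every component of $\mathcal C$ is a Riemann surface, and $\iota$ is holomorphic. For $N=2$ this is Weierstrass's classical construction of analytic configurations.

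Every non-constant holomorphic germ $(\C,0)\to\C^N$ factors holomorphically through the injective parametrization of its image. This gives the following property.
\begin{enumerate}[label={\rm (U)}, ref={\rm (U)}, left=.7em]
\item\label{IT_universal} For every non-constant holomorphic map $\varphi$ from a connected Riemann surface $Y$ to $\C^N$, there is a unique holomorphic map $\widehat\varphi:Y\to\mathcal C$ with $\iota\circ\widehat\varphi=\varphi$. It sends $y$ to the image germ of $\varphi$ at~$y$.
\end{enumerate}

\section{Proof of Theorem \ref{TH_model}}\label{S_model}

Let $N:=m+1$ and $\mathbf f(x_0,\dots,x_m):=\big(f_0(x_0),\dots,f_m(x_m)\big)$. Denote by $o\in\mathcal C$ the germ parametrized by $t\mapsto\big(g_0(t),\dots,g_m(t)\big)$, and by $\Sigma$ the component of $\mathcal C$ containing~$o$. Since $g_0=\id$, the first coordinate of $\iota$ is a chart of $\Sigma$ near~$o$.

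\medskip\noindent\textsc{Proof of \ref{IT_semi} and \ref{IT_local}.}
By~\ref{IT_universal}, the non-constant map $\mathbf f\circ\iota:\Sigma\to\C^N$ lifts to a holomorphic map $F_\Sigma:\Sigma\to\mathcal C$. The germ $F_\Sigma(o)$ is parametrized by
$$
 t\mapsto\big(f_i(g_i(t))\big)_i=\big(g_i(f_0(t))\big)_i,
$$
so it is equal to~$o$. As $\Sigma$ is connected, $F_\Sigma$ is a self-map of~$\Sigma$.

Let $p:\Delta\to\Sigma$ be the universal covering. The surface $\Delta$ is not the sphere, because $\iota\circ p$ is holomorphic and non-constant. So we may assume that $\Delta=\D$ or $\Delta=\C$, and that $p(0)=o$. Let $F:\Delta\to\Delta$ be the lift of $F_\Sigma$ that fixes the origin, and define $(\pi_0,\dots,\pi_m):=\iota\circ p$. Then $\pi_i\circ F=f_i\circ\pi_i$ in~$\Delta$, and~\ref{IT_local} holds.

In particular, $\pi_0$ conjugates the germ of $F$ at the origin to that of~$f_0$. Hence $|F'(0)|=1$. If $\Delta=\D$, then $F$ is a rotation by the Schwarz Lemma, and $f_0$ is linearizable, contrary to the hypothesis. Thus $\Delta=\C$, and the functions $F,\pi_0,\dots,\pi_m$ are entire.

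\medskip\noindent\textsc{Proof of \ref{IT_cover}.}
Let $u\in F^{-1}(B)$ and $z:=F(u)$. It suffices to find an inverse branch $\eta$ of $F$ on $B$ with $\eta(z)=u$.

For each $i$, the map $f_i$ is injective near $\pi_i(u)$, since $f_i(\pi_i(u))=\pi_i(z)\notin S_i$. By~\ref{IT_lifting}, there is a holomorphic $\psi_i:B\to\C$ with $f_i\circ\psi_i=\pi_i$ and $\psi_i(z)=\pi_i(u)$. From $f_i\circ\psi_i\circ F=\pi_i\circ F=f_i\circ\pi_i$ we get $\psi_i\circ F=\pi_i$ near~$u$.

Let $H:B\to\mathcal C$ be the lift of $(\psi_0,\dots,\psi_m)$ given by~\ref{IT_universal}. Then $\iota\circ H\circ F=\iota\circ p$ near~$u$. By the uniqueness in~\ref{IT_universal}, $H\circ F=p$ near~$u$. Therefore $H(B)\subset\Sigma$, and $H=p\circ\eta$ for a holomorphic map $\eta:B\to\C$ with $\eta(z)=u$. Since $p$ is locally injective, $\eta\circ F=\id$ near~$u$. It follows that $F\circ\eta=\id$ near~$z$, and hence in all of~$B$. \qed

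\begin{remark}\label{RM_Julia}
The function $F$ is not linearizable at the origin. By Section~\ref{SS_fixed}, it is not affine and $0\in\mathcal J(F)$. So Lemma~\ref{LM_two-branches} applies to $F$ and to any neighbourhood $U$ of the origin.
\end{remark}

\section{Proof of Theorem \ref{TH_countable}}\label{S_countable}

For $k\in\N$ and a repelling fixed point $x$ of $f^{\circ k}$, let $\Phi_{k,x}$ be the Poincar\'e function of $f^{\circ k}$ at~$x$. Since $f$ has countably many periodic points, there are countably many pairs $(k,x)$, and the set
$$
 A:=\big\{\zeta\in\C\setminus\{0\}:\ \Phi_{k,x}(\zeta)\text{ is a periodic point of $f$ for some }(k,x)\big\}
$$
is countable.

It is enough to show that, for each $\rho>0$, only countably many elements of $\Zen(f)$ extend holomorphically to~$\D_\rho$. Let $g$ be such an element. Apply Theorem~\ref{TH_model} with $m=1$, $f_0=f_1=f$ and $g_1=g$. Choose a disc $U$ centred at the origin on which $\pi_0$ and $\pi_1$ are injective and such that $\pi_0(U)\subset\D_\rho$. Then $\pi_1=g\circ\pi_0$ in~$U$.

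Let $k,V,\eta_0,\eta_1$ be given by Lemma~\ref{LM_two-branches}. The maps $\eta_0$ and $\eta_1$ have attracting fixed points $q$ and $q'$ in~$V$. These are distinct repelling fixed points of $F^{\circ k}$. Let $\mu$ be the multiplier and $\Psi$ the Poincar\'e function of $F^{\circ k}$ at~$q$. For large $n$, the point $\eta_0^{\circ n}(q')$ is close to~$q$, so it lies in $\Psi(\C)$. The set $\Psi(\C)$ is forward invariant under $F^{\circ k}$. Hence $q'=\Psi(\zeta')$ for some $\zeta'\ne0$.

For $i=0,1$, put $x_i:=\pi_i(q)$ and $c_i:=\pi_i'(q)\ne0$. By~\ref{IT_semi},
$$
 (\pi_i\circ\Psi)(\mu\zeta)=f^{\circ k}\big((\pi_i\circ\Psi)(\zeta)\big).
$$
So $x_i$ is a repelling fixed point of $f^{\circ k}$ with multiplier~$\mu$, and
\begin{equation}\label{EQ_Poincare}
 \pi_i(\Psi(\zeta))=\Phi_{k,x_i}(c_i\zeta)\qquad\text{for all }\zeta\in\C.
\end{equation}
The point $\pi_i(q')$ is also fixed by $f^{\circ k}$. Taking $\zeta=\zeta'$ in~\eqref{EQ_Poincare}, we see that $c_i\zeta'\in A$. Thus $c:=c_1/c_0$ is a quotient of two elements of~$A$.

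Finally, \eqref{EQ_Poincare} gives $g\big(\Phi_{k,x_0}(\zeta)\big)=\Phi_{k,x_1}(c\zeta)$ for all small~$\zeta$. Hence the quadruple $(k,x_0,x_1,c)$ determines $g$ near $x_0\in\D_\rho$, and therefore in~$\D_\rho$. These quadruples range over a countable set that does not depend on~$g$. \qed

\section{The intertwining maps. Auxiliary results}\label{S_aux}

We begin with a counting lemma. By a \textsl{word} we mean a finite or infinite sequence of zeros and ones. The word obtained by appending a letter $a$ to a finite word $w$ is denoted by~$wa$. The space of infinite words carries the uniform Bernoulli measure, for which the set of words with a given prefix of length $n$ has measure~$2^{-n}$.

\begin{lemma}\label{LM_counting}
Let $f$ be an entire function whose singular values lie in a finite set~$S$. Let $Y$ be a simply connected domain, let $y_0\in Y$, and let $\varphi:Y\to\C$ be a holomorphic function that takes each value at most $d$ times. Suppose that $\varphi(Y)\cap P_J=\varnothing$ for some $J\in\N$.

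Let $\mathcal T$ be a non-empty set of finite words that contains all prefixes of its elements. Suppose that a holomorphic germ $\psi_w$ at $y_0$ is assigned to each $w\in\mathcal T$, so that:
\begin{romlist}
\item $\psi_\varnothing=\varphi$, and $f\circ\psi_{wa}=\psi_w$ whenever $wa\in\mathcal T$;
\item\label{IT_distinct} distinct words of the same length are assigned distinct germs.
\end{romlist}
Call $w\in\mathcal T$ \textsl{regular} if $\psi_w$ extends holomorphically to $Y$ and $\psi_w(Y)\cap S=\varnothing$. Then the set of infinite words that have a non-regular prefix in $\mathcal T$ has measure at most $d\,|S|\,2^{1-J}$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal T$ be a non-regular word of length $n$, all of whose proper prefixes are regular. By~\ref{IT_lifting}, $\psi_w$ extends to~$Y$. Hence $\psi_w(y)=v$ for some pair $(v,y)\in S\times Y$, and then $\varphi(y)=f^{\circ n}(v)$. This equality forces $n\ge J$. For a given $n$, it is satisfied by at most $d\,|S|$ pairs.

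The points $f(v),\dots,f^{\circ n}(v)$ are the values at $y$ of the maps assigned to the proper prefixes of~$w$, so none of them lies in~$S$. Therefore $f^{\circ n}$ is injective near~$v$. Since $f^{\circ n}\circ\psi_w=\varphi$, the pair $(v,y)$ and the length $n$ determine $\psi_w$ near~$y$, and hence in~$Y$. By~\ref{IT_distinct}, they determine~$w$.

So there are at most $d\,|S|$ such words of each length $n\ge J$, and there are no shorter ones. The measure in question is at most $\sum_{n\ge J}d\,|S|\,2^{-n}$.
\end{proof}

For the rest of this section, $f$ is as in Theorem~\ref{TH_index} and $S$ is its set of singular values. We fix $g_0=\id$ and $g_1,\dots,g_m\in\Zen(f)$. We let $F,\pi_0,\dots,\pi_m$ be given by Theorem~\ref{TH_model} with $f_0=\dots=f_m=f$, and we fix a disc $U$ centred at the origin on which all the $\pi_i$ are injective.

The next proposition is the main step. Its proof transfers any failure of injectivity of $\pi_i$ into~$U$ by means of a suitable inverse branch.

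\begin{proposition}\label{PR_key}
There exists $J\in\N$ with the following property. For every $i$ and every simply connected domain $B\subset\C\setminus P_J$, the map $\pi_i$ is injective on each component of $\pi_i^{-1}(B)$.
\end{proposition}

\begin{proof}
Let $k,V,\eta_0,\eta_1$ be given by Lemma~\ref{LM_two-branches} for $F$ and~$U$. Replace $f$, $F$ and $S$ by $f^{\circ k}$, $F^{\circ k}$ and~$P_k$. This preserves~\ref{IT_semi}. It also preserves~\ref{IT_cover}, as one sees by applying~\ref{IT_cover} $k$ times. The new set $P_n$ is the old set~$P_{kn}$. So we may assume that $k=1$.

For a word $w=a_1\dots a_n$, put $\eta_w:=\eta_{a_n}\circ\dots\circ\eta_{a_1}:V\to V$. Then $F\circ\eta_{wa}=\eta_w$. Distinct words of the same length give maps with disjoint images. Moreover, $\eta_0$ and $\eta_1$ contract the hyperbolic metric of $V$ uniformly. Hence, for each $z\in V$,
\begin{equation}\label{EQ_contract}
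 \eta_w'(z)\to0\quad\text{as the length of $w$ tends to infinity.}
\end{equation}

Fix $J$ such that $|S|\,2^{1-J}<\frac12$. Suppose that, for some $i$ and $B$ as in the statement, a component $D$ of $\pi_i^{-1}(B)$ contains two distinct points $b,b'$ with $\pi_i(b)=\pi_i(b')$.

\Step{1}{choice of an arc}
Choose $R$ so large that $V\subset\D_R$ and that $b,b'$ lie in one component $D_0$ of $D\cap\D_R$. There is $d\in\N$ such that each of $\pi_0,\dots,\pi_m$ takes every value at most $d$ times in~$\D_R$. Choose $J'$ with
$$
 (m+1)\,d\,|S|\,2^{1-J'}<\tfrac12,
$$
and let $X$ be the finite set $\D_R\cap\bigcup_l\pi_l^{-1}(P_{J'})$.

Since $\pi_i$ is open, we can move $b$ and $b'$ slightly, keeping $\pi_i(b)=\pi_i(b')$, so that $b,b'\notin X$ and $\pi_i'(b)\ne0$. Join $b$ to $b'$ by a simple polygonal arc $\delta\subset D_0\setminus X$. If necessary, prolong it to a simple polygonal arc in $\D_R\setminus X$ that meets~$V$. A thin neighbourhood of this arc is a simply connected domain $Y\subset\D_R\setminus X$ that contains $\delta$ and a point $z_0\in V$.

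\Step{2}{most of the maps $\eta_w$ extend to $Y$}
For each $l=0,\dots,m$, apply Lemma~\ref{LM_counting}, with $J'$ in place of~$J$, to $\varphi:=\pi_l|_Y$ and to the germs of $\pi_l\circ\eta_w$ at~$z_0$. Here $w$ runs over all finite words. Condition~\ref{IT_distinct} holds because $\pi_l$ is injective on~$V$.

Let $\mathcal T$ be the set of finite words all of whose prefixes, including the word itself, are regular for every~$l$. By the choice of~$J'$, the infinite words with all their finite prefixes in $\mathcal T$ form a set of measure greater than~$\frac12$.

For $w\in\mathcal T$ of length $n$, the germ of $\eta_w$ at $z_0$ extends to an inverse branch of $F^{\circ n}$ on~$Y$. We denote this extension again by~$\eta_w$. Its existence follows by induction. Indeed, suppose that $\eta_w$ has been extended. Then $\eta_w(Y)$ is simply connected, and $\pi_l(\eta_w(Y))\cap S=\varnothing$ for all~$l$. By~\ref{IT_cover}, the germs of $\eta_0$ and $\eta_1$ at $\eta_w(z_0)$ extend to $\eta_w(Y)$.

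\Step{3}{some of them descend to $B$}
Since $\pi_i'(b)\neq0$, for each $w\in\mathcal T$ there is a germ $\psi_w$ at $\pi_i(b)$ such that
\begin{equation}\label{EQ_descend}
 \psi_w\circ\pi_i=\pi_i\circ\eta_w\quad\text{near }b.
\end{equation}
We have $\psi_\varnothing=\id$ and $f\circ\psi_{wa}=\psi_w$. Distinct words of the same length give distinct germs, because the corresponding functions $\pi_i\circ\eta_w$ differ at~$z_0$.

Apply Lemma~\ref{LM_counting} once more, now to the domain $B$, the function $\varphi:=\id_B$ and the set~$\mathcal T$. By the choice of~$J$, the exceptional set of infinite words has measure less than~$\frac12$. Together with Step~2, this shows that there are arbitrarily long words $w\in\mathcal T$ for which $\psi_w$ extends holomorphically to~$B$.

\Step{4}{conclusion}
Let $w$ be such a word. Since $\delta\subset Y$ and $\pi_i(\delta)\subset B$, the identity~\eqref{EQ_descend} persists along~$\delta$. Hence
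\begin{equation}\label{EQ_same-value}
 \pi_i(\eta_w(b))=\psi_w(\pi_i(b))=\psi_w(\pi_i(b'))=\pi_i(\eta_w(b')).
\end{equation}
On the other hand, $\eta_w$ is univalent in~$Y$. By the Koebe Distortion Theorem,
$$
 \sup_{z\in\delta}|\eta_w(z)-\eta_w(z_0)|\le C\,|\eta_w'(z_0)|,
$$
where $C$ does not depend on~$w$. For non-empty $w$, the points $\eta_w(z_0)$ stay in a compact subset of~$V$. By~\eqref{EQ_contract}, if $w$ is long enough, then $\eta_w(b)$ and $\eta_w(b')$ are distinct points of $V\subset U$. This contradicts~\eqref{EQ_same-value}, because $\pi_i$ is injective on~$U$.
\end{proof}

With $J$ as in Proposition~\ref{PR_key}, consider the discrete set
\begin{equation}\label{EQ_E}
 E:=\{z\in\C:\ \pi_i(z)\in P_{J+1}\text{ for \textit{all} }i=0,\dots,m\}.
\end{equation}
Property~\ref{IT_cover} says only that at a singular value of $F$, \textit{some} $\pi_i$ takes a value in~$S$. We can now control all the $\pi_i$ at once.

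\begin{corollary}\label{CR_covering}
The map $F:\C\setminus F^{-1}(E)\to\C\setminus E$ is a covering.
\end{corollary}

\begin{proof}
Let $z\notin E$, and choose $i$ with $\pi_i(z)\notin P_{J+1}$. Take a disc $B\subset\C\setminus P_{J+1}$ centred at $\pi_i(z)$. Take also a disc $W$ centred at $z$ such that $\pi_i(W)\subset B$ and such that $W\setminus\{z\}$ avoids the discrete set $\bigcup_l\pi_l^{-1}(S)$. Let $T$ be a component of $F^{-1}(W)$. We show that $F$ maps $T$ conformally onto~$W$.

By~\ref{IT_semi}, $\pi_i(T)$ lies in a component $B'$ of $f^{-1}(B)$. Since $B\cap S=\varnothing$, the map $f:B'\to B$ is conformal. Moreover, $B'\cap P_J=\varnothing$, because $f(P_J)\subset P_{J+1}$. By Proposition~\ref{PR_key}, $\pi_i$ is injective on~$T$. Hence $\pi_i\circ F=f\circ\pi_i$ is injective on~$T$, and so is~$F$.

By~\ref{IT_cover}, the map $F:T\setminus F^{-1}(z)\to W\setminus\{z\}$ is a covering. Being injective, it has a univalent inverse $\eta$ on $W\setminus\{z\}$. A univalent function has no essential singularity. A pole of $\eta$ at $z$ would make $F$ bounded near infinity, which is impossible. So $\eta$ extends to an inverse branch of $F$ on~$W$, and $T=\eta(W)$.
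\end{proof}

\section{Proof of Theorem \ref{TH_index}}\label{S_index}

Put $m:=s(f)$. We must show that among any $m+1$ elements $g_0,\dots,g_m$ of $\Zen(f)$, two lie in the same coset of the central subgroup $\langle f\rangle$. Composing all of them with $g_0^{-1}$, we may assume that $g_0=\id$. We keep the notation of Section~\ref{S_aux}.

\Step{1}{the orbit of $E$ accumulates at the origin}
This is Fatou's classical argument. Suppose that $\D_r\setminus\{0\}$ does not meet $\bigcup_{n\ge0}F^{\circ n}(E)$ for some $r>0$. We claim that, for every $n\ge0$, the function $F^{\circ n}$ has an inverse branch $H_n$ on $\D_r$ with $H_n(0)=0$.

This is trivial for $n=0$. Suppose that $H_n$ exists, and let $\Omega:=H_n(\D_r)$. By our assumption, $\Omega\cap E\subset\{0\}$. By Corollary~\ref{CR_covering}, the local inverse of $F$ at the origin can be continued along every path in $\Omega\setminus\{0\}$. The continuation is single-valued, because the fundamental group of $\Omega\setminus\{0\}$ is generated by a small circle around the origin. Composing it with $H_n$, we obtain~$H_{n+1}$. This proves the claim.

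Since $|H_n'(0)|=1$, the Koebe One-Quarter Theorem gives $H_n(\D_r)\supset\D_{r/4}$. Hence $F^{\circ n}(\D_{r/4})\subset\D_r$ for all~$n$. By Section~\ref{SS_fixed}, $F$ is then linearizable, contrary to Remark~\ref{RM_Julia}.

Thus there are points $u_j\in E$ and integers $n_j\ge0$ such that
$$
 z_j:=F^{\circ n_j}(u_j)\in U\setminus\{0\}\qquad\text{and}\qquad z_j\to0.
$$

\Step{2}{comparison of the singular orbits}
By~\eqref{EQ_E}, all the points $\pi_i(u_j)$ belong to the finite set $P_{J+1}$. Passing to a subsequence, we may assume that $\pi_i(u_j)=e_i$ does not depend on~$j$. Then
\begin{equation}\label{EQ_same-time}
 \pi_i(z_j)=f^{\circ n_j}(e_i)\qquad\text{for all $j$ and all }i=0,\dots,m.
\end{equation}
Note that the exponent $n_j$ is the same for all~$i$.

The left-hand side of~\eqref{EQ_same-time} is non-zero and tends to zero. So each $e_i$ lies on the orbit of a singular value whose orbit accumulates at the origin. These singular values form only $m$ equivalence classes. Hence there are indices $i\ne l$ and integers $a,b\ge0$ with $f^{\circ a}(e_i)=f^{\circ b}(e_l)$. By~\eqref{EQ_same-time},
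$$
 f^{\circ a}(\pi_i(z_j))=f^{\circ n_j}\big(f^{\circ a}(e_i)\big)=f^{\circ n_j}\big(f^{\circ b}(e_l)\big)=f^{\circ b}(\pi_l(z_j))\qquad\text{for all }j.
$$
By the identity principle, $f^{\circ a}\circ\pi_i=f^{\circ b}\circ\pi_l$. In view of~\ref{IT_local}, this means that $g_i=f^{\circ(b-a)}\circ g_l$ in $\Diff$. \qed

\section{Examples. Proof of Corollary \ref{CR_families}}\label{S_examples}

The function $\lambda(e^z-1)$ has the single singular value $-\lambda$. The function $\lambda ze^z$ has the singular values $-\lambda/e$ and~$0$, and the second one is fixed. In both cases $s(f)\le1$, and Theorem~\ref{TH_index} gives~\ref{IT_exp}.

The function $\lambda\sin z$ has the two singular values $\pm\lambda$, and it commutes with $z\mapsto-z$. The function $\lambda\int_0^ze^{t^d}\,dt$ has no critical points. It has exactly $d$ finite asymptotic values, namely its limits along the rays on which $z^d<0$, see~\cite[Chapter~XI]{Nevanlinna}. It commutes with $z\mapsto\omega z$ whenever $\omega^d=1$.

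In each of these two cases, distinct rotations lie in distinct cosets of $\langle f\rangle$, because no non-trivial iterate of a transcendental function is linear. The number of rotations equals the number of singular values. By Theorem~\ref{TH_index} there are no other cosets. This proves~\ref{IT_sin} and~\ref{IT_sharp}. \qed

\begin{remark}
Each of these families $(f_\lambda)$ has a Cremer point for a residual set of $\lambda$ in the unit circle. Indeed, for $n\in\N$ consider the set of those $\lambda$ for which all iterates of $f_\lambda$ are bounded by~$1$ on $\D_{1/n}$. This set is closed. It contains no root of unity, since otherwise some iterate of $f_\lambda$ would be the identity. So it is nowhere dense, and every linearizable $f_\lambda$ has its multiplier in one of these sets. In particular, the bound of Theorem~\ref{TH_index} is attained at Cremer points for every number of singular values.
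\end{remark}

\end{document}
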